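\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}_3}

\title{\bf A short proof that triangle-free planar graphs\\ have many $3$-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asadi, Dvo\v r\'ak, Postle and Thomas proved that an $n$-vertex triangle-free
planar graph has at least $2^{\sqrt{n/212}}$ proper $3$-colorings.
We give a short proof of the stronger bound $2^{\sqrt{n/27}}$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A \emph{multigraph} may have parallel edges, but
no loops. Colorings are proper, and $N(G)$ denotes the number of $3$-colorings of
a graph $G$ with a fixed set of three colors. The starting point of the subject is
Gr\"otzsch's theorem~\cite{Gro}.

\begin{theorem}\label{thm:grotzsch}
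If $G$ is planar and has no triangle, then $N(G)\ge1$.
\end{theorem}

Thomassen~\cite{ThoMany} asked how fast $N(G)$ must grow with the number $n$ of
vertices. He obtained an exponential lower bound for planar graphs of girth at
least five, and the bound $2^{n^{1/12}/20000}$ for triangle-free ones. Asadi,
Dvo\v r\'ak, Postle and Thomas~\cite{ADPT} raised the latter to
$2^{\sqrt{n/212}}$. Thomassen had conjectured an exponential bound in the
triangle-free case as well, but later found counterexamples~\cite{ThoCounter}.
Dvo\v r\'ak and Postle~\cite{DP} then constructed infinitely many examples with
$N(G)\le 64^{n^{0.731}}$.

The proof in~\cite{ADPT}, which is the only one we know of, reduces vertices of
small degree, builds a laminar family of $5$-cycles, and extracts from it a large
antichain or a long chain. Most of the work goes into the chain, and it requires a
theorem of Aksionov on graphs with one triangle, a structural analysis of color
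transition matrices, and an estimate for products of these matrices. We prove the
following strengthening without any of these steps.

\begin{theorem}\label{thm:main}
If $G$ is a triangle-free planar graph with $n$ vertices, then
$N(G)\ge 2^{\sqrt{n/27}}$.
\end{theorem}

Here is the idea. Let $k=\log_2N(G)$. Counting Kempe chains shows that $G$ has
$n-O(k)$ faces of length four, and that no coloring makes more than $3k$ of them
bichromatic. On the other hand, folding these faces maps $G$ onto a graph with at
most $9k$ vertices. The colorings of that graph span a vector space of dimension at
most $9k$, and each folded face is bichromatic in some member of a basis. Hence
$n=O(k^2)$.

Several ingredients come from earlier work. The count of Kempe chains is due to
Thomassen~\cite{ThoMany}, and it also handles the antichain in~\cite{ADPT}.
Dvo\v r\'ak and Sereni~\cite{DS} added the contribution of bichromatic $4$-faces,
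and related the number of colorings to requests that two vertices with a common
neighbor be colored alike. Our Lemma~\ref{lem:kempe} is a variant of their count.
Folding a $4$-face is a standard reduction~\cite{BKLY,KZ}; Dvo\v r\'ak, Mohar and
\v S\'amal~\cite{DMS} use the dual operation to count flows. Linear algebra was
applied to the set of all $3$-colorings of a planar graph by Jensen and
Thomassen~\cite{JT}. What appears to be new is the use of a basis of colorings of
the folded graph to find one coloring with many bichromatic faces.

Section~\ref{sec:bichromatic} derives Theorem~\ref{thm:main} from
Lemma~\ref{lem:key}, which supplies that coloring. Section~\ref{sec:basis} contains
the linear algebra, and Section~\ref{sec:folding} completes the proof of
Lemma~\ref{lem:key}.

Besides Euler's formula and Theorem~\ref{thm:grotzsch}, we rely only on the usual
precoloring form of Gr\"otzsch's theorem~\cite{ThoGro}, and only for $4$-cycles.
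It is also used in~\cite{ADPT}, and a short proof can be found in~\cite{BKLY}.

\begin{theorem}\label{thm:extension}
If a $4$-cycle $C$ bounds a face of a triangle-free plane graph $G$, then each
$3$-coloring of $C$ is the restriction of a $3$-coloring of $G$.
\end{theorem}

\section{Bichromatic Faces}\label{sec:bichromatic}

A \emph{quadrangle} of a plane graph or multigraph is a bounded face whose boundary
is a $4$-cycle (so it has four distinct vertices). A quadrangle is
\emph{bichromatic} in a coloring if only two colors appear on its vertices. For a
graph $G$ we put
\[ t(G)=2|V(G)|-|E(G)|. \]

\begin{lemma}\label{lem:euler}
Let $G$ be a connected triangle-free plane graph with $n$ vertices and $r$
quadrangles. Then $t(G)\ge0$ and $n\le r+3t(G)$.
\end{lemma}

\begin{proof}
Let $m=|E(G)|$. We must show that $m\le2n$ and $3m\le5n+r$. Both are clear for a
tree. Otherwise the boundary of each of the $f=m-n+2$ faces contains a cycle. Thus
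every face has length at least four, and every bounded face other than a quadrangle
has length at least five. So $2m\ge4f$ and $2m\ge5f-r-1$, which give $m\le2n-4$
and $3m\le5n+r-9$.
\end{proof}

\begin{lemma}\label{lem:kempe}
If a plane graph $G$ has a $3$-coloring with $q$ bichromatic quadrangles, then
$t(G)+q\le3\log_2N(G)$.
\end{lemma}

\begin{proof}
For each of the three pairs $P$ of colors, let $G_P$ be the subgraph induced by the
vertices whose color is in $P$. Suppose it has $c_P$ components and $b_P$ bounded
faces. Euler's formula says that
\[ c_P=|V(G_P)|-|E(G_P)|+b_P. \]
Each vertex of $G$ lies in two of the graphs $G_P$, each edge lies in one, and each
bichromatic quadrangle is a bounded face of one. Therefore $\sum_Pc_P\ge t(G)+q$.
The two colors of $P$ can be exchanged independently in the components of $G_P$,
and so $c_P\le\log_2N(G)$ for each $P$.
\end{proof}

\begin{lemma}\label{lem:key}
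Let $G$ be a connected triangle-free plane graph with $r$ quadrangles. Then some
$3$-coloring of $G$ has at least $r/(9\log_2N(G))$ bichromatic quadrangles.
\end{lemma}

The proof of this lemma is postponed to Section~\ref{sec:folding}. The theorem
follows from it at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Lemma~\ref{lem:key}]
We may assume that $n\ge1$. We may also assume that $G$ is connected, since an edge
added between two components preserves the hypotheses and does not increase $N(G)$.
Draw $G$ in the plane, let $r$ be the number of quadrangles, and let
$k=\log_2N(G)$. By Theorem~\ref{thm:grotzsch} and the symmetry of the colors,
$k\ge1$. Lemma~\ref{lem:key} gives a coloring with $q$ bichromatic quadrangles,
where $r\le9kq$. By Lemmas~\ref{lem:euler} and~\ref{lem:kempe},
\[ n\le r+3t(G)\le9k\bigl(q+t(G)\bigr)\le27k^2. \qedhere \]
\end{proof}

\section{A Basis Lemma}\label{sec:basis}

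We now take the colors to be the elements of the field $\F$, so that a
$3$-coloring of a graph $H$ is a vector in $\F^{V(H)}$.

\begin{lemma}\label{lem:basis}
Let $H$ be a triangle-free plane graph with $h\ge1$ vertices. There is a set
$\mathcal B$ of $3$-colorings of $H$, with $1\le|\mathcal B|\le h$, such that any
two vertices with a common neighbor have the same color in some member of
$\mathcal B$.
\end{lemma}

\begin{proof}
From the $3$-colorings of $H$ choose a basis $\mathcal B$ of the subspace that they
span. This subspace is nonzero by Theorem~\ref{thm:grotzsch} and the symmetry of the
colors, so $1\le|\mathcal B|\le h$. Let $x$ and $z$ be distinct neighbors of a
vertex $y$.

We first find some $3$-coloring in which $x$ and $z$ have the same color. (This is a
special case of a theorem of Aksenov, Borodin and Glebov, reproved in~\cite{BKLY},
but it is quick to derive.) The edges $yx$ and $yz$ divide the other edges at $y$,
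in their cyclic order, into two possibly empty intervals. Cut the plane open along
the path $xyz$. That is, replace $y$ by two vertices $y_1,y_2$, each adjacent to $x$
and $z$ and each inheriting one of the intervals, so that the cycle $xy_1zy_2$
bounds a face. The new plane graph has no triangle, because identifying $y_1$ with
$y_2$ would turn it into a triangle of $H$. By Theorem~\ref{thm:extension} the new
graph has a $3$-coloring in which $x,z$ have color $0$ and $y_1,y_2$ have color $1$.
Identifying $y_1$ with $y_2$ gives the desired coloring of $H$.

Now consider the linear form
\[ L(\phi)=\phi(x)+\phi(y)+\phi(z) \]
on $\F^{V(H)}$, and let $\phi$ be a $3$-coloring. If $\phi(x)\ne\phi(z)$, then
$x,y,z$ have three different colors, and $L(\phi)=0+1+2=0$. If $\phi(x)=\phi(z)$,
then $L(\phi)=\phi(y)-\phi(x)\ne0$. By the previous paragraph $L$ does not vanish on
the span of $\mathcal B$. Hence $L(\phi)\ne0$ for some $\phi\in\mathcal B$, and this
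coloring satisfies $\phi(x)=\phi(z)$.
\end{proof}

\section{Folding Quadrangles}\label{sec:folding}

A \emph{homomorphism} from $G$ \emph{onto} $H$ is a surjection
$\pi\colon V(G)\to V(H)$ that sends adjacent vertices to adjacent vertices. We say
that $\pi$ \emph{folds} a quadrangle with boundary $abcd$ if $\pi(a)=\pi(c)$ or
$\pi(b)=\pi(d)$. The next lemma is stated for multigraphs so that identifying two
vertices across one face leaves the other faces in place.

\begin{lemma}\label{lem:fold}
Let $G$ be a connected triangle-free plane multigraph. There exist a connected
triangle-free plane graph $H$ with no quadrangles and a homomorphism from $G$ onto
$H$ that folds every quadrangle of $G$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|+|E(G)|$. Suppose first that $G$ has no quadrangle, so
that there is nothing to fold. If $G$ is simple, take $H=G$. If not, delete one of
two parallel edges and apply the induction hypothesis.

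Now let $f$ be a quadrangle with boundary $abcd$. We claim that $G$ cannot contain
both a path of length three from $a$ to $c$ and a path of length three from $b$ to
$d$. Suppose it does. As $G$ is triangle-free, neither path has an internal vertex
in $\{a,b,c,d\}$. Both paths are drawn outside $f$, and their ends alternate on its
boundary, so they share an internal vertex. This vertex is adjacent to one of $a,c$
and to one of $b,d$, which yields a triangle and proves the claim.

By symmetry, assume that no path of length three joins $a$ and $c$. These two
vertices are also nonadjacent. Draw a new edge $ac$ inside $f$ and contract it,
keeping all parallel edges. The result is a connected triangle-free plane multigraph
$G'$ with one vertex fewer than $G$ and the same number of edges. Apply the induction
hypothesis to $G'$, and compose the resulting homomorphism with the identification
of $a$ and $c$. If a quadrangle of $G$ is incident with both $a$ and $c$, then they
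are opposite on it, and so it is folded. Every other quadrangle of $G$ remains a
quadrangle of $G'$, and is folded by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $H$ and the homomorphism $\pi$ from $G$ onto $H$ be given by
Lemma~\ref{lem:fold}, and let $h=|V(H)|$. Each $3$-coloring $\phi$ of $H$ gives a
$3$-coloring $\phi\circ\pi$ of $G$. These are distinct because $\pi$ is onto, so
$N(H)\le N(G)$. Since $H$ is $3$-colorable and has no quadrangles,
Lemmas~\ref{lem:euler} and~\ref{lem:kempe} yield
\[ h\le3t(H)\le9\log_2N(H)\le9\log_2N(G). \]

Let $\mathcal B$ be the set of colorings of $H$ from Lemma~\ref{lem:basis}. Consider
a quadrangle of $G$, and label its boundary $abcd$ so that $\pi(a)=\pi(c)$. The
vertices $\pi(b)$ and $\pi(d)$, which may coincide, are both adjacent to $\pi(a)$.
Hence they have the same color in some $\phi\in\mathcal B$, and the quadrangle is
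bichromatic in $\phi\circ\pi$. Thus each of the $r$ quadrangles is bichromatic in one
of at most $h$ colorings of $G$. One of these colorings has at least
$r/h\ge r/(9\log_2N(G))$ bichromatic quadrangles.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADPT} A.~Asadi, Z.~Dvo\v r\'ak, L.~Postle and R.~Thomas,
Sub-exponentially many $3$-colorings of triangle-free planar graphs,
\emph{J. Combin. Theory Ser. B} 103 (2013), 706--712; arXiv:1007.1430.

\bibitem{BKLY} O.~V.~Borodin, A.~V.~Kostochka, B.~Lidick\'y and M.~Yancey,
Short proofs of coloring theorems on planar graphs,
\emph{European J. Combin.} 36 (2014), 314--321; arXiv:1211.3981.

\bibitem{DMS} Z.~Dvo\v r\'ak, B.~Mohar and R.~\v S\'amal,
Exponentially many nowhere-zero $\mathbb Z_3$-, $\mathbb Z_4$-, and
$\mathbb Z_6$-flows, arXiv:1708.09579.

\bibitem{DP} Z.~Dvo\v r\'ak and L.~Postle,
Triangle-free planar graphs with at most $64^{n^{0.731}}$ $3$-colorings,
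arXiv:2108.12669.

\bibitem{DS} Z.~Dvo\v r\'ak and J.-S.~Sereni,
Do triangle-free planar graphs have exponentially many $3$-colorings?,
\emph{Electron. J. Combin.} 24(3) (2017), \#P3.47; arXiv:1702.00588.

\bibitem{Gro} H.~Gr\"otzsch,
Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel,
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 8 (1959),
109--120.

\bibitem{JT} T.~R.~Jensen and C.~Thomassen,
The color space of a graph,
\emph{J. Graph Theory} 34 (2000), 234--245.

\bibitem{KZ} W.~Klostermeyer and C.-Q.~Zhang,
$(2+\epsilon)$-coloring of planar graphs with large odd-girth,
\emph{J. Graph Theory} 33 (2000), 109--119.

\bibitem{ThoGro} C.~Thomassen,
Gr\"otzsch's $3$-color theorem and its counterparts for the torus and the
projective plane,
\emph{J. Combin. Theory Ser. B} 62 (1994), 268--279.

\bibitem{ThoMany} C.~Thomassen,
Many $3$-colorings of triangle-free planar graphs,
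\emph{J. Combin. Theory Ser. B} 97 (2007), 334--349.

\bibitem{ThoCounter} C.~Thomassen,
Exponentially many $3$-colorings of planar triangle-free graphs with no short
separating cycles,
\emph{J. Combin. Theory Ser. B}, published online 2021.

\end{thebibliography}

\end{document}
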